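\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\def\d{{\rm d}}
\def\Hs{{\cal H}}
\def\En{{\cal E}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\centerline{\LARGE The memory needed by local evolution equations}
\vskip 5pt
\centerline{\LARGE for non-Markovian processes}
\vskip 20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}
\vskip 5pt
The fictitious trajectories of Olla and Pignagnoli reproduce the transition
probabilities and the local structure of a non-Markovian process, but not its path
statistics. It is shown that, if the conditioning times are allowed to move, a single
construction rule gives the whole path law in the continuum limit, for Gaussian and
many non-Gaussian processes. With $N$ time steps, it is enough to remember $n$ values,
where $n-\log^*N\to\infty$ and $\log^*$ is the iterated logarithm. This condition is
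also necessary for subdiffusive fractional Brownian motion and for a class of stationary
processes that includes stretched exponential relaxation. In the superdiffusive Gaussian
case, the necessary and sufficient condition is $n\to\infty$. Applications to transport,
first passage and anomalous diffusion are given.
\vskip 20pt

Fluctuations that involve many time scales, like those of a tracer in a turbulent flow
or in a viscoelastic medium, are usually non-Markovian. An exact step-by-step
description must then carry the entire past of the fluctuating variable $Y$, and it is
natural to ask how much of this past can be thrown away.

Olla and Pignagnoli \cite{op} kept only the present value and the values at a few fixed
times. Drawing each step from the real PDF (probability density function) conditioned
on these data, they obtained fictitious trajectories governed by a local equation. These
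have the right transition PDF and, unlike those of \cite{adelman}, the right short-time
scaling. They also found that each statistical quantity needs its own conditioning, and
that functionals of the whole history are not reproduced.

Related constructions have similar limits. For It\^o processes, the mimicking theorems
\cite{gyongy,brunick} match the fixed-time laws of the process and of functionals chosen
in advance. The continuum limit of trajectories with no memory is the Markov transform
of \cite{boubel}. Ley \cite{ley} determined it for regular Gaussian processes, and found
that fractional Brownian motion degenerates into independent values in the subdiffusive
range and into perfectly correlated ones in the superdiffusive range. Conditioning on a
few selected values, both near and distant, is known in statistics as Vecchia's
approximation \cite{vecchia,stein}. For certain Gaussian processes on $N$ points, it
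converges in relative entropy with conditioning sets of logarithmic size \cite{kang}.
The generator of fractional Brownian motion in \cite{norros} also stores of order
$\ln N$ numbers. A different route introduces hidden variables \cite{bayer}; sharp
orders for their number in linear forecasting are given in \cite{song}.

In this letter we keep the construction of \cite{op}, with its exact local properties,
and let the conditioning times move. We determine how many of them are needed for the
fictitious trajectories to acquire the law of the real ones. To our knowledge, neither
the sufficient nor the necessary conditions below were known.

Let $Y_t$, $0\le t\le1$, be a process with continuous paths, and consider the grid
$T=\{0,h,\dots,1\}$, $h=1/N$, $N\ge2$. A {\it rule} is a deterministic choice of sets
$S_t\subset T$, the times remembered at time $t\in T$, such that
\beq
S_0=\{0\},\qquad \{0,t\}\subset S_t\subset S_{t-h}\cup\{t\}.
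\label{rule}
\eeq
Thus a forgotten value is never recovered. The rule has {\it memory} $n$ if
$|S_t|\le n+1$ for all $t$. The basic rule of \cite{op}, $S_t=\{0,t\}$, has $n=1$.

The fictitious trajectory $\tilde Y$ starts with the law of $Y_0$. The value
$\tilde Y_{t+h}$ is drawn from the real conditional PDF $\rho(t+h|S_t)$, evaluated at
the remembered values, and $\tilde Y$ is linear between grid times. (Densities are only
a notation for laws.) The joint PDF of the remembered values obeys the local equation
\beq
\rho(S_{t+h})=\int\rho(t+h|S_t)\,\rho(S_t)\prod_{s\in S_t\setminus S_{t+h}}\d Y_s .
\label{local}
\eeq
The real PDF obeys the same equation, with the same initial datum. By induction,
$\tilde Y$ and $Y$ have the same joint law on $S_t\cup\{t+h\}$. We call this property
{\it exactness}; it is familiar from decomposable graphical models \cite{lauritzen}. In
particular, every rule gives the real law of $(Y_0,Y_t,Y_{t+h})$, and so retains the
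results of \cite{op} on transition PDF's and local structure.

Averages are written $\langle\cdot\rangle$, and $\|x\|=\langle x^2\rangle^{1/2}$. The
letters $c,K$ denote positive constants that depend only on the process, and
$a\asymp b$ means $cb\le a\le Kb$. We put
$$
L_0=N,\qquad L_{j+1}=\max(1,\ln L_j),\qquad \log^*N=\min\{j:L_j=1\}.
$$
For instance, $\log^*N\le4$ up to $N=10^{10^6}$. Our first result allows $Y$ to be
non-Gaussian, non-stationary and vector valued. It requires only that, for some
$0<\alpha\le2$ and $\kappa>0$,
\beq
\langle|Y_t-Y_s|^p\rangle^{1/p}\le Kp^\kappa|t-s|^{\alpha/2}\qquad\hbox{for all }p\ge1.
\label{mom}
\eeq

\vskip 5pt
\noindent(I) {\it Assume Eq. (\ref{mom}). There is $m_0$ such that, for every integer
$m_0\le m\le N$, a rule with memory $m+\log^*N$ and a coupling of $\tilde Y$ with $Y$ give
\beq
\langle\max_t|\tilde Y_t-Y_t|\rangle\le Km^{-\alpha/2}(\ln m)^\kappa .
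\label{error}
\eeq
Moreover, for every $n\ge1$, a rule with memory $n$ gives
$\langle\max_t|\tilde Y_t-\tilde Y_0|\rangle\le KL_n^\kappa$. The rules depend on the
process only through $\alpha$ and $\kappa$.}
\vskip 5pt

To discuss optimality, we take a scalar centered Gaussian process with $0<\alpha<2$.
It is either fractional Brownian motion, $\|Y_t-Y_s\|^2=B|t-s|^\alpha$, or a stationary
process with spectral density
\beq
f(\omega)\asymp(1+|\omega|)^{-1-\alpha}.
\label{spec}
\eeq
This is a spectral version of the power law hypothesis of \cite{op}. We condition on
$Y_0=0$; another initial value would only add the same deterministic function to $Y$ and
$\tilde Y$ on the grid. We call the process {\it relaxational} if $\alpha<1$ and it is
either fractional Brownian motion, or satisfies Eq. (\ref{spec}) with a correlation
$C(t)=\int e^{-v|t|}\mu(\d v)$, $\mu\ge0$. An example is $C(t)=\exp(-|t|^\alpha)$.

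Say that a memory $n=n(N)$ is {\it sufficient} if there are rules with this memory for
which $\tilde Y\to Y$ in law in $C[0,1]$ as $N\to\infty$. Write
$M=\langle\max_t\tilde Y_t\rangle$. For the Gaussian processes just described, the
following holds.

\vskip 5pt
\noindent(II) {\it If $\alpha>1$, a memory is sufficient if and only if $n\to\infty$.
The ``if'' part also holds for $\alpha=1$.}

\vskip 5pt
\noindent(III) {\it If $\alpha<1$, every rule satisfies $L_n\le K(n+M^2)$. Hence, for
fixed $n$ and large $N$, the least possible $M$ is of order $L_n^{1/2}$. A sufficient
memory satisfies $n\ge\log^*N-\log^*\log^*N-O(1)$.}

\vskip 5pt
\noindent(IV) {\it If the process is relaxational, every rule satisfies
$L_n\le K(1+M^2)$, and a memory is sufficient if and only if $n-\log^*N\to\infty$.}
\vskip 5pt

The mechanism behind the subdiffusive results is simple. Around a value that is
stored for a time $\Delta$, values stored for much shorter times $\delta$ fluctuate like a
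noise of amplitude $\Delta^{\alpha/2}$, with peaks of size
$\Delta^{\alpha/2}\sqrt{\ln(1/\delta)}$. Each remembered value can therefore bridge one
exponential in the range of scales. The main task will be to prove that no
arrangement of the memory does better.

\vskip 10pt
We begin with (I), which is a chaining argument with very sparse levels. Let
$2^{\nu-1}<N\le2^\nu$. For $1\le k\le\nu$, let $T_k$ consist of the grid times $jh$ with
$j$ divisible by $2^{\nu-k}$. Put $T_0=\{0\}$, and $T_k=T$ for $k>\nu$. For $t\in T$,
let $[t]_k$ be the last point of $T_k$ not exceeding $t$. It equals either $t$ or
$[t-h]_k$, so that remembering it is compatible with Eq. (\ref{rule}).

Suppose that $k<l$ and that $[t]_k,[t]_l\in S_t$ for all $t$. There are at most $2^l+1$
distinct pairs $([t]_k,[t]_l)$. Each spans a time at most $2^{1-k}$ and, by exactness,
its increment has the real law. Bounding the maximum by the sum of the $p$-th powers,
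with $p=l$ in Eq. (\ref{mom}), we get
\beq
\langle\max_{t\in T}|\tilde Y_{[t]_l}-\tilde Y_{[t]_k}|\rangle\le Kl^\kappa2^{-\alpha k/2}.
\label{link}
\eeq
Set $D=4\kappa/(\alpha\ln2)$, and take an integer $k_*\ge3$ such that
$1+D+D\ln k\le k$ for $k\ge k_*$. Define
$$
k_1=\nu,\qquad k_{j+1}=\lceil D\ln k_j\rceil,
$$
stopping at the first term not exceeding $k_*$. The sequence decreases strictly, and
$k_j\le k_*L_j$ by induction, so it has at most $\log^*N$ terms. By the choice of $D$,
the right side of Eq. (\ref{link}) is at most $K2^{-\alpha k/4}$ when $l=k_j$ and
$k\ge k_{j+1}$.

For the second claim of (I), remember $0$ and $[t]_{k_j}$ for the first $n$ terms of the
sequence, or for all terms if there are fewer. The bounds (\ref{link}) between successive
levels have a bounded sum. The one from the last level to level $0$ is at most
$K(k_*L_n)^\kappa$.

For the first claim, take $m_0=2^{k_*}$ and $k=\lfloor\log_2m\rfloor$, and use the rule
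\beq
S_t=(T_k\cap[0,t])\cup\{[t]_{2k}\}\cup\{[t]_{k_j}:k_j>2k\}.
\label{best}
\eeq
It has memory $2^k+\log^*N$. The bounds (\ref{link}) from level $\nu$ down to level $2k$
add up to at most $K2^{-\alpha k/2}$, and the one from $2k$ to $k$ is
$Kk^\kappa2^{-\alpha k/2}$. Ordinary dyadic chaining bounds
$\langle\max_{|t-s|\le2^{1-k}}|Y_t-Y_s|\rangle$ by the same quantity. Since
$T_k\subset S_1$, exactness allows us to couple $\tilde Y$ and $Y$ so that they coincide
on $T_k$. This gives Eq. (\ref{error}) on the grid, and also between grid times, because
$h\le2^{-k}$.

\vskip 10pt
We turn to the Gaussian case. Let $\Hs(S)$ be the closed span of the $Y_s$, $s\in S$,
let $\pi_S$ be the orthogonal projection on it, and abbreviate $\pi_t=\pi_{S_t}$. We need
three facts, for $0\le s<t\le1$:
\beq
\|Y_t-Y_s\|\le K(t-s)^{\alpha/2},\qquad
{\rm dist}(Y_t,\Hs[0,s])\ge c(t-s)^{\alpha/2},
\label{scale}
\eeq
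and, when $\alpha<1$,
\beq
{\rm dist}(y,\mathbb{R}Y_s)\le K\|y-x\|\qquad\hbox{for }x\in\Hs[0,s],\ y\in\Hs[s,1].
\label{split}
\eeq
To check them, recall that $\zeta\mapsto g$, $g(t)=\langle\zeta Y_t\rangle$, maps
$\Hs(\mathbb{R})$ isometrically onto the Cameron-Martin space. Its elements vanish at
$0$ and have squared norm $\En(g)\propto\int|\hat g|^2f^{-1}\d\omega$, where
$f\propto|\omega|^{-1-\alpha}$ for fractional Brownian motion. As far as the values on
$[0,1]$ are concerned, this norm can be replaced, up to constants, by that of the Sobolev
space $H^{(1+\alpha)/2}(\mathbb{R})$; in the fractional Brownian case, one multiplies $g$ by
a smooth cutoff.

The first bound in Eq. (\ref{scale}) is then the Sobolev embedding, and it gives Eq.
(\ref{mom}) with $\kappa=1/2$. The second follows by testing with a smooth bump of unit
height, center $t$ and half-width $t-s$, for which $\En\le K(t-s)^{-\alpha}$. For Eq.
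(\ref{split}), we use the fact that multiplication by the indicator of $(s,\infty)$ is
bounded on the functions of $H^{(1+\alpha)/2}$ that vanish at $s$
\cite[Ch.~1, Thms.~11.4, 11.5]{lions}. Thus, for each unit vector $\zeta\perp Y_s$, there
is $\zeta_+$ with $\|\zeta_+\|\le K$, $\langle\zeta_+x\rangle=0$ and
$\langle\zeta_+y\rangle=\langle\zeta y\rangle$. Hence
$\langle\zeta y\rangle\le K\|y-x\|$, as required.

The trajectory $\tilde Y$ is now Gaussian. By Fernique's theorem \cite{lt}, convergence
in law implies that $M$ stays bounded and that the covariances converge uniformly. If
$x$ is a linear combination of grid values of $Y$, let $\tilde x$ be the same combination
of values of $\tilde Y$. For $y\in\Hs(S_b)$, the mean of $\tilde y$ given the trajectory
up to $b-h$ is, by construction, $\widetilde{\pi_{b-h}y}$. Iterating and using exactness,
we obtain, for $a\le b$ and $\phi_a\in\Hs(S_a)$,
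\beq
\langle\tilde\phi_a\tilde y\rangle=\langle\phi_by\rangle,\qquad
\hbox{where}\quad\phi_t=\pi_t\pi_{t-h}\cdots\pi_a\phi_a .
\label{cov}
\eeq

The times in $F(a,b)=S_a\cap S_b$ are remembered throughout $[a,b]$; we call them
{\it frozen}. Given $F=F(a,b)$, with last point $t_F$, define
$$
Z_t=Y_t-\pi_FY_t,\qquad e_t=Z_t/\|Z_t\| .
$$
By exactness, the $\tilde Z_t$ with $t\in T\cap[a,b]$ are uncorrelated with the frozen
values, hence jointly independent of them. From Eq. (\ref{scale}), for $t_F<s\le t$,
\beq
\|Z_t\|\asymp(t-t_F)^{\alpha/2},\qquad
\|e_t-e_s\|\le\frac{2\|Z_t-Z_s\|}{\|Z_t\|}\le K\Big(\frac{t-s}{t-t_F}\Big)^{\alpha/2}.
\label{res}
\eeq

\vskip 10pt
We can now prove (II). Let $\alpha\ge1$, $2^k\le N$, and
$S_t=(T_k\cap[0,t])\cup\{t\}$. Consider the block from a point $a\in T_k$ to the next
one, or to $1$. Here $t_F=a$ and $\Hs(S_t)=\Hs(F)\oplus\mathbb{R}e_t$ for $t>a$. By Eq.
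(\ref{cov}), $\langle\tilde e_s\tilde e_t\rangle$ is the product of the one-step
correlations $\langle e_ue_{u+h}\rangle$, $s\le u<t$. Since $1-\prod z_j\le\sum(1-z_j)$
for $|z_j|\le1$, Eq. (\ref{res}) gives, for grid times $a<s<t$ in the block,
$$
\|\tilde e_t-\tilde e_s\|^2\le K\,\frac{t-s}{h}\Big(\frac{h}{s-a}\Big)^\alpha
\le K\Big(\frac{t-s}{s-a}\Big)^\alpha .
$$
Therefore
$\|\tilde Z_t-\tilde Z_s\|\le\|Z_t-Z_s\|+\|Z_s\|\,\|\tilde e_t-\tilde e_s\|\le K(t-s)^{\alpha/2}$,
and the final bound is also true for $s=a$. By exactness, it holds for the increments of
$\tilde Y-\tilde Z$ as well. Thus $\tilde Y$ satisfies Eq. (\ref{mom}) within each block,
and Eq. (\ref{link}) holds for all successive levels from $k$ to $\nu$. Summing, and
coupling on $T_k$ as before, we get an error $Kk^{1/2}2^{-\alpha k/2}$ with memory
$2^k+1$. Any diverging memory is therefore sufficient.

Conversely, let $\alpha>1$, and suppose that $\tilde Y\to Y$ with bounded $n$ along a
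subsequence. For $s_i\le\tau<t_j$ and large $N$, the matrix
$\langle\tilde Y_{s_i}\tilde Y_{t_j}\rangle$ has rank at most $n$, by Eq. (\ref{cov}).
The bound passes to the limit. Writing $P_\tau=\pi_{[0,\tau]}$, the span of
$\{P_\tau Y_t:t>\tau\}$ thus has bounded dimension. Choose $\tau\in(0,1)$ where this
dimension is largest, and a basis $P_\tau Y_{t_j}$ with $t_j>\tau$. Let
$b=\min(1,t_1,t_2,\dots)$, and let $V(s)$ be the vector with components $P_sY_{t_j}$. Then
$$
P_\tau Y_t=w(t)\cdot V(\tau),\qquad |w(t)-w(s)|\le K|t-s|^{\alpha/2}\qquad(s,t>\tau).
$$
For $\tau<s<b$, the components of $V(s)$ are linearly independent, so by maximality they
span the $P_sY_t$, $t>s$. Applying $P_\tau$ identifies the coefficients:
$P_sY_t=w(t)\cdot V(s)$. By continuity this also holds at $t=s$. The increments of $V$ are
orthogonal, so for any partition $\{u_j\}$ of $[s,t]\subset(\tau,b)$,
\begin{align*}
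\|Y_t-P_sY_t\|^2&=\sum_j\|w(t)\cdot[V(u_{j+1})-V(u_j)]\|^2\\
&\le2\sum_j\|Y_{u_{j+1}}-P_{u_j}Y_{u_{j+1}}\|^2+K(t-s)^\alpha\|V(t)-V(s)\|^2 .
\end{align*}
The last sum vanishes with the mesh, because $\alpha>1$. The lower bound in Eq.
(\ref{scale}) then gives $\|V(t)-V(s)\|\ge c$ for all $s<t$ in $(\tau,b)$. This is
impossible for a process with orthogonal increments and bounded variance, and (II) is
proved.

\vskip 10pt
Let now $\alpha<1$. We want to show that values with short storage times cannot
transmit correlations far. The difficulty is that a long product of projections, as in Eq.
(\ref{cov}), can in general turn a vector through a finite angle with almost no loss of
norm. We shall exclude this by proving that there is $Q\ge1$, depending only on the
process, such that
\beq
\|\phi_a-\phi_b\|^2\le Q^n\,(\|\phi_a\|^2-\|\phi_b\|^2).
\label{loss}
\eeq
For products of finitely many fixed projections, inequalities of this form were used by
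Sakai \cite{sakai}, and induction on the number of projections by Amemiya and Ando
\cite{aa}. Here the number of distinct projections is unbounded, and the roughness of $Y$
has to be used instead.

Take $a<b$, $F=F(a,b)$ and $\phi_a\perp\Hs(F)$; then $\phi_t\perp\Hs(F)$ on all of
$[a,b]$. Put $\tau_0=a$, and let $\tau_{j+1}$ be the first time in $(\tau_j,b]$ with
$F(\tau_j,\tau_{j+1})=F$. At this time the memory outside $F$ has been completely
renewed. Let $\tau_q$, $q\ge1$, be the last of these times, and set
$$
\psi_j=\phi_{\tau_j},\qquad\epsilon_j=\|\psi_{j+1}-\psi_j\| .
$$
We have $\psi_{j+1}=y+z$ with $y\in\Hs[\tau_j,1]$ and $z\in\Hs(F)$. Apply Eq.
(\ref{split}) with $x=\psi_j-z$, and project orthogonally to $\Hs(F)$. This shows that
$\psi_{j+1}$, and hence $\psi_j$, is close to a multiple of $Z_{\tau_j}$:
\beq
\|\psi_j-\beta_jZ_{\tau_j}\|\le K\epsilon_j,\qquad0\le j<q .
\label{line}
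\eeq
For $1\le j<q$, since $\psi_{j-1}\in\Hs[0,\tau_{j-1}]$, Eqs. (\ref{scale}) and (\ref{line})
give
$$
|\beta_j|(\tau_j-\tau_{j-1})^{\alpha/2}\le K(\epsilon_{j-1}+\epsilon_j).
$$
On the other hand,
$\|\phi_b\|\le\|\psi_j\|\le K|\beta_j|(\tau_j-t_F)^{\alpha/2}+K\epsilon_j$. Eliminating
$\beta_j$ and summing, we find
\beq
\|\phi_b\|^2\sum_{j=1}^{q-1}\Big(\frac{\tau_j-\tau_{j-1}}{\tau_j-t_F}\Big)^\alpha
\le K\sum_{j=0}^{q-1}\epsilon_j^2 .
\label{renew}
\eeq

We show by induction on $k$ that Eq. (\ref{loss}) holds with $Q^k$ in place of $Q^n$
whenever $|F(a,b)|\ge n+1-k$. If $k=0$, then $a=b$ and there is nothing to prove. Let
$k\ge1$ and $a<b$. Subtracting $\pi_F\phi_a$ from $\phi_a$ changes neither side, so we may
assume $\phi_a\perp\Hs(F)$ and $\|\phi_a\|=1$. Put
$\eta^2=Q^{k-1}(1-\|\phi_b\|^2)$. Each of the intervals $[\tau_j,\tau_{j+1}-h]$ and
$[\tau_q,b]$ is either a point or has a frozen set strictly larger than $F$, so the
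induction hypothesis applies to it. For a single step, Eq. (\ref{loss}) holds with
constant $1$, by Pythagoras' theorem. Thus
\beq
\sum_j\epsilon_j^2\le2\eta^2,\qquad\|\psi_q-\phi_b\|\le\eta .
\label{ind}
\eeq
It is enough to show that $\|\phi_a-\phi_b\|\le K_1\eta$ with $K_1\ge1$ independent of $Q$
and $k$, and then to choose $Q=K_1^2$.

Since $\|\phi_a-\phi_b\|\le2$, we may assume that $\eta$ is below a small fixed constant.
All the norms $\|\phi_t\|$ lie in $[1-\eta^2,1]$. By Eqs. (\ref{line}) and (\ref{ind}),
$Z_a\ne0$, and each $\psi_j$ with $j<q$ is within $K\eta$ of $\pm e_{\tau_j}$. By Eqs.
(\ref{res}) and (\ref{renew}), and the subadditivity of $z\mapsto z^\alpha$,
$$
\|e_{\tau_j}-e_a\|^2\le K\sum_{l=1}^{j}\Big(\frac{\tau_l-\tau_{l-1}}{\tau_l-t_F}\Big)^\alpha
\le K\eta^2 .
$$
So each of these $\psi_j$ is within $K\eta$ of $\pm e_a$. The sign cannot change with $j$,
because $\epsilon_j\le\sqrt2\eta$ and $\eta$ is small. Hence
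$\|\psi_{q-1}-\psi_0\|\le K\eta$, and Eq. (\ref{ind}) bounds the two remaining steps to
$\phi_b$. This proves Eq. (\ref{loss}).

We now count scales. For $0\le i\le n$, let $\Delta_i$ be the greatest length of a grid
interval with more than $i$ frozen times, or zero if there is none. These lengths do not
increase with $i$, and $\Delta_0=1$, $\Delta_n=0$. Suppose that $\Delta_{i+1}<\Delta_i$.
Let $I$ be an interval realizing $\Delta=\Delta_i$, let $F$ be its frozen set, and put
$\delta=\Delta_{i+1}+h$. The frozen set of a subinterval of length at least $\delta$
contains $F$ and has at most $i+1$ points, so it equals $F$.

Take grid times $a<b$ in the second half of $I$ with $b-a\ge4\delta$, and let
$\phi_a=e_a$. Then $\tau_j-\tau_{j-1}\le\delta$ and $b-\tau_q<\delta$. The sum on the
left of Eq. (\ref{renew}) is therefore at least $\delta^{\alpha-1}(b-a)/2$. Applying Eq.
(\ref{loss}) on each $[\tau_j,\tau_{j+1}]$ gives $\sum\epsilon_j^2\le Q^n$. By Eq.
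(\ref{cov}),
\beq
\langle\tilde e_a\tilde e_b\rangle^2\le\|\phi_b\|^2\le\frac{KQ^n\delta^{1-\alpha}}{b-a}.
\label{decor}
\eeq
The correlation is thus at most $1/2$ at distances of at least
$\lambda=K_2Q^n\delta^{1-\alpha}$, for a suitable constant $K_2\ge4$. The second half of
$I$ contains at least $\Delta/(4\lambda)$ grid times with these mutual distances. By Eq.
(\ref{res}), any two of them satisfy $\|\tilde Z_a-\tilde Z_b\|\ge c\Delta^{\alpha/2}$.

Sudakov's inequality \cite{lt} states that $p$ centered jointly Gaussian variables at
mutual distances at least $\epsilon$ have a mean maximum of at least
$c\epsilon\sqrt{\ln p}$. Adding the independent centered part $\tilde Y-\tilde Z$ cannot
lower the mean maximum, by Jensen's inequality. Hence
$\ln(\Delta/4\lambda)\le KM^2\Delta^{-\alpha}$. In terms of
$\xi_i=1/(\Delta_i+h)\ge1/2$, and using $1/\Delta\le2\xi_i$, this gives
$$
\ln\xi_{i+1}\le R\,\xi_i,\qquad R=K(1+n\ln Q+M^2),
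$$
where we may take $R\ge5$. The same inequality is trivial when $\Delta_{i+1}=\Delta_i$.
Since $\ln(2R)\le R/2$, it implies $\ln(2R\xi_{i+1})\le2R\xi_i$. Starting from
$\xi_n=N$, we arrive at
\beq
L_{n-i}\le\frac{2R}{\Delta_i+h},\qquad0\le i\le n .
\label{tower}
\eeq
The case $i=0$ is the inequality in (III), and the matching upper bound on $M$ is in (I).
If $M$ is bounded, the inequality gives $\log^*N\le n+\log^*n+O(1)$, from which the last
claim of (III) follows.

\vskip 10pt
To obtain (IV), we use the fact that a relaxational covariance is the Green function of a
symmetric jump process. This correspondence and the resulting positivity properties are
classical \cite{mr}; we derive what is needed. The Cameron-Martin norm takes the form
\beq
\En(g)=\gamma\int g^2\d s+\iint J(s-t)[g(s)-g(t)]^2\d s\,\d t,
\label{form}
\eeq
with $\gamma\ge0$, and $J(t)$ strictly positive, even and decreasing in $|t|$. For
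fractional Brownian motion, $\gamma=0$ and $J\propto|t|^{-2-\alpha}$. In the stationary
case, $f\propto\int v(v^2+\omega^2)^{-1}\mu(\d v)$ is a Stieltjes function of $\omega^2$.
Its reciprocal is then a complete Bernstein function \cite[Thms.~6.2, 7.3]{ssv}, that is,
$$
1/f=\gamma_0+\gamma_1\omega^2+\int\frac{\omega^2}{\omega^2+v^2}\,\sigma(\d v),
\qquad\gamma_0,\gamma_1,\sigma\ge0 .
$$
Eq. (\ref{spec}) forces $\gamma_1=0$ and $\sigma\ne0$. Parseval's identity gives Eq.
(\ref{form}), with $J\propto\int ve^{-v|t|}\sigma(\d v)$.

For a finite set $S\ni0$, consider the conditional covariance
$G_S(s,b)=\langle Y_s(Y_b-\pi_SY_b)\rangle$. As a function of $s$, it is the unique
minimizer of $\En(g)-2g(b)$ among functions vanishing on $S$. Likewise, the coefficient
of $Y_u$ in $\pi_SY_s$, for $u\in S\setminus\{0\}$, is the unique minimizer of $\En$ with
$g(u)=1$ and $g=0$ on the rest of $S$. Since $\En(|g|)\le\En(g)$, both functions are
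nonnegative.

Fix $F$ with $0\in F\subset S$, and call {\it positive} a combination of the $Z_s$ with
nonnegative coefficients. We have $\pi_SZ_s=(1-\pi_F)\pi_SY_s$ and
$Z_s-\pi_SZ_s=Y_s-\pi_SY_s$. It follows that
\beq
x,y\ \hbox{positive}\quad\Longrightarrow\quad
\pi_Sx\ \hbox{positive},\qquad\langle y\,\pi_Sx\rangle\le\langle yx\rangle .
\label{pos}
\eeq
In the derivation of Eq. (\ref{decor}), $\phi_a=e_a$ is positive. Repeated use of Eq.
(\ref{pos}) gives $\|\psi_{j+1}\|^2\le\langle\psi_j\psi_{j+1}\rangle$, that is,
$\epsilon_j^2\le\|\psi_j\|^2-\|\psi_{j+1}\|^2$. Hence Eq. (\ref{tower}) holds with $Q=1$,
which proves the inequality in (IV).

It remains to show that convergence forces many values to be stored for macroscopic
times. Take $F=\{0\}$ and grid times $a\le t\le b$. By Eq. (\ref{pos}), the quantity
$\langle Y_b\,\pi_b\cdots\pi_aY_a\rangle$ can only increase if all projections except
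$\pi_t$ are deleted, one at a time. Thus
\beq
\langle Y_aY_b\rangle-\langle\tilde Y_a\tilde Y_b\rangle\ge G_{S_t}(a,b).
\label{deficit}
\eeq
Let $r>0$ be a multiple of $h$, with $t\ge2r$ and $b=t+r\le1$. Suppose that $S_t$ has at
most $i$ points in $[t-2r,t-r]$. We claim that
\beq
\max_{a\in T\cap[t-2r,t-r]}G_{S_t}(a,b)\ge c_ir^\alpha-K(hr)^{\alpha/2},
\label{gap}
\eeq
for $r\ge1/8$, and for every $r$ in the fractional Brownian case. Here $c_i>0$ depends
only on $i$ and on the process.

Indeed, put $g=G_{S_t}(\cdot,b)\ge0$. By Eq. (\ref{scale}), $g(b)\asymp r^\alpha$ and
$|g(s)-g(s')|\le K(r|s-s'|)^{\alpha/2}$ on $[0,1]$. So $g\ge cr^\alpha$ on $[b-cr,b]$. The
interval $[t-2r,t-r]$ contains an open interval $U$ of length $r/(i+1)$ that misses $S_t$.
Let $\chi\ge0$ be a fixed smooth bump, rescaled to $U$. It vanishes on $S_t$ and at $b$,
so the minimizing property of $g$ gives
$$
\int g\,{\cal L}\chi\,\d s=0,\qquad
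{\cal L}\chi(s)=\gamma\chi(s)+\int J(z)[2\chi(s)-\chi(s+z)-\chi(s-z)]\,\d z .
$$
The function ${\cal L}\chi$ is negative outside $U$. For $r\ge1/8$, it is bounded on $U$
and bounded away from zero on $[b-cr,b]$, with constants depending only on $i$ and the
process. Hence $\sup_Ug\ge c_i$. For fractional Brownian motion, $\En$ is homogeneous and
translation invariant, and rescaling gives $\sup_Ug\ge c_ir^\alpha$ for every $r$.
Rounding to the grid yields Eq. (\ref{gap}).

Suppose now that $\tilde Y\to Y$, and take $r=h\lfloor N/4\rfloor$, $t=2r$. The left side
of Eq. (\ref{deficit}) tends to zero uniformly. For each fixed $i$ and large $N$, Eq.
(\ref{gap}) then shows that $F(r,2r)=S_{2r}\cap[0,r]$ has more than $i$ points. Thus $n>i$
and $\Delta_i\ge1/8$. Eq. (\ref{tower}), with $Q=1$ and $M$ bounded, gives
$\log^*N\le n-i+O(1)$, where the last term does not depend on $i$. Therefore
$n-\log^*N\to\infty$. The converse follows from (I), and (IV) is proved.

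\vskip 10pt
\noindent{\it An application to transport and first passage}

\noindent Consider the ratchet of \cite{op}: a particle with $x(0)=0$ moves with velocity
$Y_t=u(x(t),t)$ in a smooth, homogeneous and stationary Gaussian field $u$. The process
$Y$ need not be Gaussian, but (I) applies. Indeed,
$$
\Xi=\sup_{x\in\mathbb{R},\,0\le t\le1}\frac{|u|+|\partial_xu|+|\partial_tu|}{(1+|x|)^{1/2}}
$$
is almost surely finite, and so has Gaussian tails \cite{lt}. The equation of motion gives
$(1+|x(t)|)^{1/2}\le1+\Xi$, and hence $|\dot Y|\le(1+\Xi)^4$. This implies Eq.
(\ref{mom}) with $\alpha=\kappa=2$. With the rule (\ref{best}), the integral of $\tilde Y$
reproduces the entire path $x(t)$ with mean error at most $K(\ln m)^2/m$. With the basic
rule of \cite{op}, only the mean displacement was guaranteed.

First passage problems are more sensitive to the memory. If $n-\log^*N\to\infty$, the
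rule (\ref{best}) gives the correct limit for the survival probability
${\rm Prob}(\max Y\le y)$, at every continuity point $y$. On the other hand, for a
relaxational process with $n-\log^*N\to-\infty$, we have $L_n\to\infty$. The variances of
$\tilde Y$ are bounded, by exactness. Statement (IV) and Gaussian concentration of the
maximum \cite{lt} then give, for fixed $y$ and large $N$,
$$
{\rm Prob}(\max_t\tilde Y_t\le y)\le e^{-c(M-y)^2}\le e^{-cL_n}\to0 .
$$
Whatever the rule, the fictitious trajectories cross every fixed barrier with probability
tending to one, although all their one-time PDF's on the grid are exact.

\vskip 10pt
\noindent{\it An application to anomalous diffusion}

\noindent Exactness fixes the mean square displacement over one step, and convergence in
law fixes it over macroscopic lags. One may ask for the right diffusion law at all
intermediate lags as well:
\beq
\max_{s,t\in T,\ s<t}\Big|\frac{\|\tilde Y_t-\tilde Y_s\|^2}{B(t-s)^\alpha}-1\Big|\to0 .
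\label{msd}
\eeq
{\it For fractional Brownian motion with $\alpha<1$, Eq. (\ref{msd}) can be achieved if
and only if $n/\ln N\to\infty$.}

For sufficiency, in the spirit of \cite{norros}, remember $0$ and the last $m\ge2$ points
of each $T_k\cap[0,t]$, $1\le k\le\nu$. The memory is $m\nu$. Given $s<t$, let $k\le\nu$
be the largest level with $s'=[s]_k\in S_t$. If $k=\nu$, the increment is exact.
Otherwise $T_{k+1}$ has at least $m$ points in $(s,t]$, so that
$s-s'\le2^{1-k}\le K(t-s)/m$. The pairs $(s',s)$ and $(s',t)$ both have the real law.
Therefore
$$
\big|\,\|\tilde Y_t-\tilde Y_s\|-\|Y_t-Y_s\|\,\big|\le2\|Y_s-Y_{s'}\|
\le Km^{-\alpha/2}(t-s)^{\alpha/2},
$$
and Eq. (\ref{msd}) follows when $m\to\infty$. This part holds for every $0<\alpha<2$.

For necessity, suppose that $n/\ln N$ is bounded along a subsequence. Take
$t=h\lfloor N/2\rfloor$ and the values $r=4^jh$ between $N^{-1/2}$ and $1/8$. For large $N$
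they give at least $c\ln N$ disjoint intervals $[t-2r,t-r]$. One of these contains at most
$i$ points of $S_t$, with $i$ independent of $N$. The one-time variances are exact, so
Eqs. (\ref{deficit}) and (\ref{gap}) give grid times with $b-a\le3r$ and
$$
\|\tilde Y_b-\tilde Y_a\|^2-B(b-a)^\alpha\ge[2c_i-o(1)]\,r^\alpha .
$$
This contradicts Eq. (\ref{msd}).

\vskip 10pt
Some limits of these results should be kept in mind. As in \cite{op}, the conditional
PDF's in Eq. (\ref{local}) are an input. For a Gaussian process they follow from a
regression on $n$ values, but in a problem like the ratchet they are not explicit.
Also, convergence in law is weaker than the convergence in relative entropy studied in
\cite{kang}, about which nothing is claimed here.

The lower bounds concern trajectories that store values of $Y$ at deterministic times and
use the real conditional PDF's. They do not cover hidden variables, or storage times that
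depend on the trajectory. If exactness is given up, plain interpolation of a slowly
growing number of real values converges in law, but the local structure is then lost.

Finally, two questions are left open. For subdiffusive Gaussian processes that are not
relaxational, (I) and (III) identify the leading term $\log^*N$ of the required memory,
but we have not shown that the correction $\log^*\log^*N$ can be removed. For $\alpha>1$, we have
not determined whether Eq. (\ref{msd}) can be achieved with less memory than that used
above.

\begin{thebibliography}{99}
\bibitem{op} P. Olla and L. Pignagnoli, {\it Local evolution equations for non-Markovian
processes}, arXiv preprint (February 2005).
\bibitem{adelman} S.A. Adelman, J. Chem. Phys. {\bf 64}, 124 (1976).
\bibitem{gyongy} I. Gy\"ongy, Probab. Theory Relat. Fields {\bf 71}, 501 (1986).
\bibitem{brunick} G. Brunick and S. Shreve, Ann. Appl. Probab. {\bf 23}, 1584 (2013).
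\bibitem{boubel} C. Boubel and N. Juillet, {\it The Markov-quantile process attached to a
family of marginals}, arXiv:1804.10514.
\bibitem{ley} A. Ley, {\it On the Markov transformation of Gaussian processes},
arXiv:2412.10001.
\bibitem{vecchia} A.V. Vecchia, J. R. Stat. Soc. B {\bf 50}, 297 (1988).
\bibitem{stein} M.L. Stein, Z. Chi and L.J. Welty, J. R. Stat. Soc. B {\bf 66}, 275 (2004).
\bibitem{kang} M. Kang, F. Sch\"afer, J. Guinness and M. Katzfuss, {\it Asymptotic
properties of Vecchia approximation for Gaussian processes}, arXiv:2401.15813.
\bibitem{norros} I. Norros, P. Mannersalo and J.L. Wang, Adv. Perform. Anal. {\bf 2}, 77
(1999).
\bibitem{bayer} C. Bayer and S. Breneis, Quant. Finance {\bf 23}, 53 (2023).
\bibitem{song} Y. Song, {\it The cost of long memory: state, context, and stability
complexity in sequence models}, arXiv:2610.08816.
\bibitem{lauritzen} S.L. Lauritzen, {\it Graphical Models} (Oxford University Press, 1996).
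\bibitem{lions} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value Problems
and Applications}, Vol. I (Springer, 1972).
\bibitem{lt} M. Ledoux and M. Talagrand, {\it Probability in Banach Spaces} (Springer,
1991), Ch. 3.
\bibitem{sakai} M. Sakai, Appl. Anal. {\bf 59}, 109 (1995).
\bibitem{aa} I. Amemiya and T. Ando, Acta Sci. Math. (Szeged) {\bf 26}, 239 (1965).
\bibitem{mr} M.B. Marcus and J. Rosen, {\it Markov Processes, Gaussian Processes, and
Local Times} (Cambridge University Press, 2006).
\bibitem{ssv} R.L. Schilling, R. Song and Z. Vondra\v{c}ek, {\it Bernstein Functions},
2nd ed. (De Gruyter, 2012).
\end{thebibliography}
\end{document}
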